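\documentclass[amsmath,amssymb,aps,prb]{revtex4}
\begin{document}

\title{Density-independent THz emission at bare LO phonon frequencies
from a moving screening front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain in closed form the phonon part of the THz signal emitted by a dense,
longitudinally inhomogeneous electron-hole gas in a polar semiconductor such as
Te. Emission at the bare LO frequency survives at {\em arbitrarily high}
excitation density and saturates. It decays at the phonon amplitude damping rate
plus $\alpha^2D_a$, where $\alpha$ is the absorption coefficient and $D_a$ the
ambipolar diffusivity. The high-density waveform is exact in linearized
hydrodynamics on an exponential profile. We also prove that it is the
high-frequency limit of the nonlinear drift-diffusion equations with a
reflecting surface, for any electron-hole asymmetry. It does not rely on
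screening ineffectiveness at non-zero wave vectors. The dense layer becomes fully
screened, and the emitter is a front that recedes into the crystal as the
excitation grows.
\end{abstract}

\maketitle

A femtosecond pulse absorbed near a semiconductor surface leaves a steep carrier
profile. Electrons outrun holes, and the resulting Dember field sets polar
phonons into motion. The same carriers screen these phonons. In a uniform dense
plasma the long-wavelength lattice mode therefore moves from the bare frequency
$\nu_{LO}$ to the screened one, $\nu_{TO}$.

Strongly excited Te nevertheless emits at $\nu_{LO}$, next to a dip at
$\nu_{TO}$.\cite{dek95,dek96,tani} Dekorsy {\em et al.}\ reproduced the emission
with a drift-diffusion simulation.\cite{dek96} For GaAs, Kuznetsov and Stanton
obtained bare and screened modes together by averaging uniform-plasma solutions
over the laser spot.\cite{ks} Souza and Egues found numerically that no such
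lateral average is needed: a one-dimensional hydrodynamic model gives a bare LO
peak at densities up to about $5\times10^{18}$ cm$^{-3}$.\cite{se} Using the
dielectric function of a uniform gas, they assigned the peak to modes with wave
vector $q\neq0$, which carriers screen poorly.\cite{se,se2,cowley} Later studies
modeled numerically how carrier transport shifts coherent modes in GaAs, GaP and
Te.\cite{later} To our knowledge, none of these works gives the strength or shape
of the bare line analytically, or decides whether it persists as the density
grows without bound.

Here we answer both questions. Our main result is Eq.~(\ref{main}), a waveform
with bare LO and TO lines of equal and opposite weight and no dependence on
density. It extends the conclusion of Souza and Egues, that longitudinal
inhomogeneity suffices, to unlimited densities. It also shows that the mechanism
in this limit differs from the one they proposed.

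{\em Ingredients.} We use three tools: a similarity transformation that removes
the phonons from the linearized problem, a weighted entropy estimate for the
nonlinear problem, and an adjoint equation that extracts the oscillating signal.
The second adapts the entropy method for quasineutral limits.\cite{glms} The third
produces an average over local oscillators in the spirit of
Ref.~\onlinecite{ks}, here over depth and with time-dependent densities.

{\em Model.} We take the equations of Ref.~\onlinecite{se} after an instantaneous
pulse. For $j=e,h$ and $\sigma_h=-\sigma_e=1$,
\begin{gather}
\partial_tn_j+\partial_x(n_jv_j)=0,\qquad
\tau(\partial_t+v_j\partial_x)v_j+v_j=\sigma_j\mu_jE-D_j\partial_x\ln n_j,
\label{hyd}\\
\partial_xu=\frac{e}{\varepsilon}(n_h-n_e),\qquad u=E+P,\label{poi}\\
\partial_t^2P+\gamma\partial_tP+\omega_{TO}^2P=(\omega_{LO}^2-\omega_{TO}^2)E.
\label{lat}
\end{gather}
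Here $\varepsilon=\varepsilon_0\epsilon_\infty$, $\varepsilon P$ is the lattice
polarization, $\mu_j=e\tau/m_j^*$, and $D_j=\mu_jk_BT_j/e$ is constant.
Initially $n_j=n_{exc}e^{-\alpha x}$, the carriers are at rest, and
$P=\partial_tP=0$. The surface $x=0$ reflects carriers, and $u\to0$ as
$x\to\infty$. Setting $\tau=0$ at fixed $\mu_j,D_j$ gives the drift-diffusion
model. We assume $\gamma<2\omega_{TO}$ and define
\begin{equation}
D_a=\frac{\mu_hD_e+\mu_eD_h}{\mu_e+\mu_h},\quad
V_D=\frac{D_e-D_h}{\mu_e+\mu_h},\quad s=\alpha^2D_a,\quad
n_c=\frac{\varepsilon\omega_{TO}}{e(\mu_e+\mu_h)},
\end{equation}
together with $\Omega_{LO(TO)}^2=\omega_{LO(TO)}^2-\gamma^2/4$ and
$\beta=(\omega_{LO}^2-\omega_{TO}^2)/2\omega_{TO}\approx\omega_{LO}-\omega_{TO}$.
Equation (\ref{lat}) is solved by a convolution in time,
\begin{equation}
E=gu\equiv u-K*u,\qquad
K(t)=\frac{2\beta\omega_{TO}}{\Omega_{LO}}e^{-\gamma t/2}\sin\Omega_{LO}t.
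\label{g}
\end{equation}
The Laplace symbol of $g$ is
$\hat g(p)=(p^2+\gamma p+\omega_{TO}^2)/(p^2+\gamma p+\omega_{LO}^2)$.

{\em Emitted THz radiation.} The excited region is much thinner than a THz
wavelength. Its dipole moment per unit area is $-\varepsilon_0V$, where
$V(t)=\int_0^\infty E\,dx$. Thus $E_{rad}\propto\ddot V$, up to outcoupling and
antenna factors. Reference~\onlinecite{se} instead weights $E$ by $e^{-\alpha x}$
and stops the integral at $\alpha^{-1}$. This distinction matters at high
density.

We find that the phonon signal saturates to $V_{ph}$, with $V_{ph}(0)=0$ and
\begin{equation}
\boxed{\;\dot V_{ph}(t)=2sV_D\,e^{-\gamma t/2}\,
\frac{\cos\Omega_{LO}t-\cos\Omega_{TO}t}{e^{st}-1}\;}
\label{main}
\end{equation}
More precisely, we prove three statements.

(i) Let $\tau>0$, and linearize Eq.~(\ref{hyd}) about the expanding exponential
profile, continued to $x<0$. Let $V_0$ be the voltage for a rigid lattice
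($P=0$). Then $V(t)-V_0(t)\to V_{ph}(t)$ as $n_{exc}\to\infty$, for all values
of the other parameters.

(ii) Let $\tau=0$, and keep the surface and all nonlinear terms. Let $N$ solve
$\partial_tN=D_a\partial_x^2N$ with the same initial profile and a reflecting
surface, and set $\bar E=-V_D\partial_x\ln N$. For any fixed depth $z$, time
$t_0$ and $\kappa>0$, and large $n_{exc}$,
\begin{equation}
\int_0^{t_0}\!\!\int_0^z|E-\bar E|^2\,dx\,dt\le C\,n_{exc}^{-1+2\kappa}.
\label{scr}
\end{equation}
Since $\bar E$ contains no phonon frequency, the layer $x<z$ stops emitting at
$\nu_{LO}$.

(iii) In the nonlinear model of (ii), let $\omega_{TO}\to\infty$ at fixed
$\beta,\gamma,\alpha,\mu_j,D_j$. For every smooth $\varphi$ with compact support
in $(0,t_0)$,
\begin{equation}
\int\dot V\,e^{-i\omega_{TO}t}\varphi\,dt\;\longrightarrow\;
sV_D\int e^{-\gamma t/2}\,\frac{e^{i\beta t}-1}{e^{st}-1}\,\varphi\,dt,
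\label{env}
\end{equation}
uniformly over all densities $n_{exc}\ge(\omega_{TO}/s)^2n_c$. The right side is
precisely the envelope of Eq.~(\ref{main}). No smallness of $V_D$ is assumed.

{\em Line shape.} Expanding $(e^{st}-1)^{-1}$ gives the Laplace transform of
$\dot V_{ph}$,
\begin{equation}
2sV_D\sum_{m=1}^\infty\left[\frac{p_m}{p_m^2+\Omega_{LO}^2}
-\frac{p_m}{p_m^2+\Omega_{TO}^2}\right],\qquad p_m=p+\frac\gamma2+ms.
\label{spec}
\end{equation}
Each LO pole lies at the unshifted frequency $\Omega_{LO}$ and has a TO partner
of opposite sign. The narrowest pair has half-width $\gamma/2+\alpha^2D_a$. The
residues depend neither on density nor on the phonon oscillator strength. For
$s\to0$ the sum becomes $V_D\ln\hat g(p)$. With weak damping this is a
logarithmic peak at $\nu_{LO}$ and a logarithmic dip at $\nu_{TO}$.

For Te we use the masses and times of Ref.~\onlinecite{se} ($m_e^*=0.06m_0$,
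$m_h^*=0.114m_0$, $\tau=10$ fs, $\gamma^{-1}=4$ ps), its temperatures
($T_e=2000$ K, $T_h=1050$ K), $\nu_{TO}=2.6$ THz, $\nu_{LO}=2.82$ THz, and
$\alpha^{-1}=40$ nm.\cite{se2} Then $V_D\approx82$ mV and $s\approx1.7$
ps$^{-1}$. The ratios $s/\omega_{TO}\approx0.10$,
$\beta/\omega_{TO}\approx0.09$ and $\omega_{TO}\tau\approx0.16$ are all small,
as (iii) requires. At these temperatures the half-width is $0.28$ THz, so the two
lines overlap; colder carriers give sharper lines.

{\em Linear analysis.} To prove (i), note that Eq.~(\ref{hyd}) has the exact
ambipolar solution
\[
n_j=\bar n=n_{exc}e^{-\alpha(x-vt)},\qquad v_j=v=\alpha D_a,\qquad
E=E_D=\alpha V_D.
\]
Put $d_t=\partial_t+v\partial_x$, $\delta n_j=-\partial_x(\bar n\xi_j)$ and
$\delta v_j=d_t\xi_j$. The linearized continuity equation then holds
identically, and the remaining equations are
\begin{gather}
\left[\tau d_t^2+d_t-D_j(\partial_x^2-\alpha\partial_x)\right]\xi_j
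=\sigma_j\mu_j(E-E_D),\label{lin1}\\
E=g\left[\frac e\varepsilon\,\bar n\,(\xi_e-\xi_h)\right].\label{lin2}
\end{gather}
Starting the carriers at rest adds $-v\tau(1-e^{-t/\tau})$ to both $\xi_j$. This
term cancels in Eq.~(\ref{lin2}), so we may use zero initial data. All fields,
including $E_D$, are extended by zero to $t<0$.

By Frullani's integral, $\ln\hat g$ is the Laplace transform of
\[
\lambda(t)=\frac2t\,e^{-\gamma t/2}(\cos\Omega_{LO}t-\cos\Omega_{TO}t).
\]
Set $k(t)=\lambda(t)/(e^{st}-1)$, which is bounded. Introduce memory operators in
the lattice frame and in the moving frame,
\[
R_kF=\int_0^tk(t')F(x,t-t')\,dt',\qquad
M_kF=\int_0^tk(t')F(x-vt',t-t')\,dt',
\]
and define
\begin{equation}
{\cal A}=M_k-R_k,\qquad{\cal T}=e^{\cal A}.
\end{equation}
The exponential series converges because these are Volterra operators with
bounded kernels. They commute with one another and with $\partial_x,\partial_t$.
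Also $g=\exp R_\lambda$, and ${\cal A}$ annihilates every function independent
of $x$. Hence ${\cal T}E_D=E_D$.

Since $\bar n(x-vt',t-t')=\bar n(x,t)$ and
$\bar n(x,t-t')=e^{-st'}\bar n(x,t)$, multiplication by $\bar n$ obeys
$\bar nM_k=M_k\bar n$ and $\bar nR_k=R_{ke^{st}}\bar n$. Therefore
$\bar n{\cal A}=({\cal A}-R_\lambda)\bar n$. Exponentiating,
\begin{equation}
g\,\bar n\,{\cal T}={\cal T}\,\bar n.\label{int}
\end{equation}
Let $(E_0,\xi_j^0)$ solve Eqs.~(\ref{lin1}) and (\ref{lin2}) with $g=1$. Then
$({\cal T}E_0,{\cal T}\xi_j^0)$ solves them with phonons: Eq.~(\ref{lin1}) is
invariant, and Eq.~(\ref{lin2}) follows from Eq.~(\ref{int}). This mapping is
exact at every density.

It remains to take $n_{exc}\to\infty$ in the rigid-lattice problem. Its energy
density is
\[
{\cal E}=\tfrac12(E_0-E_D)^2+\sum_j\frac{e\bar n}{2\varepsilon\mu_j}
\left[\tau(d_t\xi_j^0)^2+D_j(\partial_x\xi_j^0)^2\right],
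\]
and it satisfies
$d_t{\cal E}\le\partial_x\sum_j(e\bar nD_j/\varepsilon\mu_j)\,
\partial_x\xi_j^0\,d_t\xi_j^0$. The flux is at most $c{\cal E}$ in magnitude,
with $c=\max_j\sqrt{D_j/\tau}$, and initially ${\cal E}=E_D^2/2$. Integrate over
backward cones. On any bounded space-time region $E_0$ stays bounded in $L^2$,
while $d_t\xi_j^0$ and $\partial_x\xi_j^0$ are $O(n_{exc}^{-1/2})$ in $L^2$.
Equation (\ref{lin1}) then gives $E_0\to E_D$ weakly in $L^2$.

Now let $U_0=\int_x^\infty E_0\,dx'$, so that $V-V_0=({\cal T}-1)U_0$ at $x=0$.
The first term of the series converges pointwise and locally boundedly:
\[
{\cal A}U_0=\int_0^tdt'\,k(t')\int_{x-vt'}^xE_0(x',t-t')\,dx'
\;\longrightarrow\;vE_D\int_0^tt'k(t')\,dt'.
\]
This limit is independent of $x$, so all higher powers ${\cal A}^mU_0$ tend to
zero by dominated convergence. Since $vE_D=sV_D$, we obtain Eq.~(\ref{main}).

The term $D_j(\partial_x^2-\alpha\partial_x)$ in Eq.~(\ref{lin1}) is what makes
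screening depend on $q$. If we delete it at fixed $v$ and $E_D$, the proof and
the result are unchanged. The limit is also the same for any fixed lower end of
the voltage integral, even one beyond the depth $(v+c)t$ that a surface could
influence.

{\em Screening of the dense layer.} We turn to (ii). From now on $\tau=0$ and
$\omega\equiv\omega_{TO}$, and we choose units with $\alpha=s=\mu_e+\mu_h=1$.
The densities $r_j=en_j/\varepsilon$ and $N$ start from $e^{L-x}$, where
$e^L=\omega n_{exc}/n_c$. We assume $L\ge1$. The solution is positive, smooth for
$t>0$, and decays exponentially in $x$. It exists for all times, because the
conserved carrier number bounds $|u|$ and hence the drift.

Throughout, $t\le t_0$. Constants $C$ are independent of $L$. They also remain
bounded as $\omega\to\infty$ at fixed $\beta$, since $K$ does.

The reference profile is explicit:
\[
N=\tfrac12e^{L+t}\sum_\pm e^{\pm x}\,
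{\rm erfc}\!\left(\sqrt t\pm\frac{x}{2\sqrt t}\right).
\]
It lies between constant multiples of $e^{L-x}$. Its flow velocity
$b=-\partial_x\ln N$ lies in $[0,1]$, vanishes at $x=0$, and gives
$\bar E=V_Db$. With $G=(4\pi t)^{-1/2}e^{-x^2/4t}$ one has
$\partial_xb=b^2-1+2e^LG/N$ and $\partial_tb=\partial_x(2e^LG/N)$, so
\begin{equation}
\|\partial_x\bar E\|_{L^2}\le Ct^{-1/4},\qquad
\|\partial_t\bar E\|_{L^2}\le Ct^{-3/4}.\label{ref}
\end{equation}
For $x\ge1$, the function $Ne^{x-L-t}-1$ and all its derivatives decay faster
than any exponential in $x$, uniformly in $t$.

Write $\tilde E=E-\bar E$, $\rho=r_h-r_e$, $\vartheta_j=D_j/\mu_j$ and
$\ell_j=\ln(r_j/N)$. Then
\[
v_j-b=\mu_jX_j,\qquad X_j=\sigma_j\tilde E-\vartheta_j\partial_x\ell_j.
\]
The relative entropy density $\eta_j=r_j\ell_j-r_j+N$ obeys
\begin{equation}
\partial_t\eta_j+\partial_x(b\eta_j+\mu_jr_jX_j\ell_j)
=\mu_jr_jX_j\partial_x\ell_j,\label{ent}
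\end{equation}
and satisfies the elementary inequalities
\begin{equation}
(\sqrt{r_j}-\sqrt N)^2\le\eta_j,\quad r_j\le\eta_j+2N,\quad
r_j\ell_j^2\le C\eta_j(1+\max\{\ell_j,0\}).\label{elem}
\end{equation}
It suffices to treat $0<\kappa\le1/8$. Take the weight
$w=\min\{1,e^{\kappa(x-L)}\}$, write $\|F\|^2=\int wF^2dx$, and define
\begin{gather*}
S=\sum_j\vartheta_j\!\int\! w\eta_j,\qquad
W=\tfrac12\|E\|^2+\frac{\|\partial_tP\|^2+\omega^2\|P\|^2}{4\beta\omega},\qquad
H=S+W,\\
Q=\sum_j\mu_j\!\int\! wr_jX_j^2,\qquad
Y=\sum_j\int\! wr_j\tilde E^2,\qquad
I=\sum_j\int\! wr_j(\partial_x\ell_j)^2.
\end{gather*}
Then $\|u\|^2\le CW$, and Eq.~(\ref{elem}) gives
$\int w|\rho\tilde E|\le C\sqrt{SY}$.

We first show that $Q$ controls $Z=Y+I+\|\rho\|^2$. Expand $X_j^2$ and integrate
the cross term by parts, using $\tilde E=0$ at $x=0$:
\[
\sum_j\int\frac{wr_jX_j^2}{\vartheta_j}
=\sum_j\int wr_j\Big[\frac{\tilde E^2}{\vartheta_j}
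+\vartheta_j(\partial_x\ell_j)^2\Big]
+2\int w\rho\,\partial_x\tilde E+2\int(w'-bw)\rho\tilde E.
\]
Because $\partial_x\tilde E=\rho-K*\rho-\partial_x\bar E$, this yields
$Z\le C(Q+S+t^{-1/2})+C\int_0^t\|\rho\|^2$. By Gronwall's lemma,
\begin{equation}
\int_0^tZ\le C+C\int_0^t(Q+S).\label{coer}
\end{equation}

Next we use $\partial_tu=r_ev_e-r_hv_h$ and $\dot W\le\int wE\partial_tu$.
Summing Eq.~(\ref{ent}) with weights $\vartheta_jw$ gives
\begin{equation}
\dot H+Q\le\int w\bar E\,\partial_tu-\int wb\rho\tilde E
+\sum_j\vartheta_j\int w'(b\eta_j+\mu_jr_jX_j\ell_j).\label{bal}
\end{equation}
We estimate the three terms in turn.

Split the first at $x=L$. The part $x<L$ equals
$\dot\Gamma-\int_0^Lwu\,\partial_t\bar E$, where $\Gamma=\int_0^Lw\bar Eu$. Here
$|\Gamma|\le C\sqrt W$, and the last integral is at most $Ct^{-3/4}\sqrt W$ in
magnitude. The part $x>L$ is at most $C\sqrt{Q(1+S)}+C(1+S)$, since
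$\int_L^\infty r_j\le C(1+S)$.

The second term is at most $C\sqrt{SY}$.

The third is supported in $x<L$, where $wN$ is bounded below. Sobolev's
inequality for $\sqrt{r_j/N}$ on unit intervals gives $r_j/N\le C(1+S+I)$ there.
By Eq.~(\ref{elem}) the term is then at most $CS+C[QS\ln(2+S+I)]^{1/2}$.

For any $\delta>0$ we have $S\ln(2+S+I)\le\delta I+C_\delta(1+S)\ln(2+S)$.
Collecting the estimates,
\[
\dot H-\dot\Gamma+Q\le\delta(Q+Z)+C_\delta\,t^{-3/4}(1+H)\ln(2+H).
\]
Integrate from $H(0)=0$, insert Eq.~(\ref{coer}), and take $\delta$ small. The
integral $\int^\infty dH/[(1+H)\ln(2+H)]$ diverges, so the nonlinear Gronwall
lemma gives
\begin{equation}
\sup_tH+\int_0^{t_0}(Q+Z)\,dt\le C.\label{apr}
\end{equation}

To convert this into a bound on the field, let $f_j=r_j-N$ and
$a_j=\int_x^\infty f_j\,dx'$. Then $u=a_e-a_h$, and
\begin{equation}
\partial_ta_j=\mu_jr_jX_j+bf_j
=\sigma_j\mu_j(N\tilde E+f_jE)-D_j\partial_xf_j.\label{a}
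\end{equation}
The large term $N\tilde E$ cancels in $A=\mu_ha_e+\mu_ea_h$, which vanishes at
$x=0$ and at $t=0$ and satisfies
\[
\partial_tA-\partial_x^2A=\mu_e\mu_h(\rho E+V_D\partial_x\rho).
\]
Multiply by $w^2A$ and integrate. The term with $\rho E$ is at most
$C\sup|wA|\,\|\rho\|\,\|E\|$, and
$\sup|wA|\le C(\|wA\|_{L^2}+\|w\partial_xA\|_{L^2})$. The term with
$\partial_x\rho$ is integrated by parts. Equation (\ref{apr}) and Gronwall's
lemma then give $\iint w^2(\partial_xA)^2\le C$. Since
$f_j=-\partial_xA+\sigma_j\mu_j\rho$, also $\iint w^2f_j^2\le C$.

Finally, $N\le r_e+|f_e|$ implies
\[
\int_0^Lw^2N\tilde E^2\le Y+\|wf_e\|_{L^2}\,
\|\sqrt w\tilde E\|_{L^2(0,L)}\,\sup_{x<L}|\sqrt w\tilde E|.
\]
The middle factor is bounded. The last is at most $C(1+\|E\|+\|g\rho\|)$, which
is square integrable in time. The left side therefore has a bounded time
integral. For every unit interval $[x,x+1]\subset[0,L]$, with
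${\cal N}=e^{L-x}$, we conclude that
\begin{equation}
\int_0^{t_0}\!\!\int_x^{x+1}\tilde E^2\le C{\cal N}^{2\kappa-1},\qquad
\int_0^{t_0}\!\!\int_x^{x+1}f_j^2\le C{\cal N}^{2\kappa}.\label{cell}
\end{equation}
This proves (ii).

{\em Nonlinear analysis of the front.} To prove (iii), fix $\kappa=1/8$. The
density condition reads $e^L\ge\omega^3$. Write
$\langle F\rangle=\int_0^{t_0}Fe^{-i\omega t}dt$, so that
\begin{equation}
i\omega\langle F\rangle=F|_{t=0}+\langle\partial_tF\rangle
\quad\text{if }F|_{t=t_0}=0.\label{ibp}
\end{equation}
We need the limit of $\int\langle\varphi\,\partial_tE\rangle dx$.

Let $\chi(x)$ be a smooth cutoff, equal to $0$ for $x<1$ and to $1$ for $x>2$.
The part weighted by $1-\chi$ tends to zero. Indeed, $\tilde E$ contributes
$O(\omega e^{-3L/8})=O(\omega^{-1/8})$ by Eqs.~(\ref{cell}) and (\ref{ibp}).
The contribution of $\bar E$ vanishes by the Riemann-Lebesgue lemma.

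For $x\ge1$ put $y=N/i\omega$, and define $\zeta$ and $\psi$ by
\begin{equation}
-\partial_t\zeta+\frac\gamma2\zeta=\psi=\frac{\varphi+i\beta\zeta}{1+y},\qquad
\zeta|_{t=t_0}=0.\label{adj}
\end{equation}
As $y$ is imaginary, $\zeta$, $\psi$ and each of their derivatives are bounded by
$C\omega/(\omega+N)$. Equation (\ref{a}) gives
\begin{equation}
\partial_tE+\partial_tP+N\tilde E=\Phi\equiv
\sum_j\left[\sigma_jD_j\partial_xf_j-\mu_jf_j\bar E-\mu_jf_j\tilde E\right].
\label{u}
\end{equation}
Test Eq.~(\ref{u}) with $\psi$ and Eq.~(\ref{lat}) with $\zeta$. Using
Eq.~(\ref{ibp}) and $\tilde E|_{t=0}=-V_D$, we obtain
\begin{align*}
\langle(1+y)\psi\,\partial_tE\rangle+\langle\psi\,\partial_tP\rangle
&=V_D(y\psi)|_{t=0}-\langle\tilde E\,\partial_t(y\psi)\rangle
+\langle y\psi\,\partial_t\bar E\rangle+\langle\psi\Phi\rangle,\\
i\beta\langle\zeta\,\partial_tE\rangle+\langle\psi\,\partial_tP\rangle
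&=\tfrac12\langle P\,\partial_t^2\zeta\rangle
-i\beta\langle E\,\partial_t\zeta\rangle.
\end{align*}
By Eq.~(\ref{adj}), the difference of the left sides is exactly
$\langle\varphi\,\partial_tE\rangle$. We multiply by $\chi$, integrate over $x$,
and show that only $V_D(y\psi)|_{t=0}$ survives.

(a) We have $|\partial_t(y\psi)|\le CN/(\omega+N)$. For $x<L$ we use
Eq.~(\ref{cell}). For $x>L$ we have $|u|\le\int_L^\infty(r_e+r_h)\le C$, so
$|\tilde E|\le C$. Hence the term $\langle\tilde E\,\partial_t(y\psi)\rangle$
contributes $O(\omega^{\kappa-1/2})$. The term with $\partial_t\bar E$, which
decays rapidly in $x$, is $O(1/\omega)$ by Eq.~(\ref{ibp}).

(b) Let $B(x)=\sum_j\int_0^{t_0}|\partial_ta_j|\,dt$. By the first form of
Eq.~(\ref{a}) and Eqs.~(\ref{apr}) and (\ref{cell}), the integral of $B$ over a
unit interval in $x<L$ is at most $C{\cal N}^{(1+\kappa)/2}$. Its integral over
$x>L$ is at most $C$. Therefore
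\begin{equation}
\int\frac{B\,dx}{\omega+e^{L-x}}\le C\omega^{(\kappa-1)/2}\to0.\label{B}
\end{equation}
We have $|E|+\int|\partial_tE|dt\le CB$. Also $|P|\le CB/\omega$, because
$P=K*u$ and the primitive of $K$ is $O(1/\omega)$. Thus the term with
$P\,\partial_t^2\zeta$ is bounded by a multiple of Eq.~(\ref{B}). So is the term
with $E\,\partial_t\zeta$, after one use of Eq.~(\ref{ibp}). In the first two
terms of $\Phi$, substitute $f_j=-\partial_xa_j$, move all $x$ derivatives off
$a_j$, and apply Eq.~(\ref{ibp}). The same bound results.

(c) The nonlinear terms $\int\chi\langle\psi f_j\tilde E\rangle dx$ remain. Fix a
large $\Lambda$. The region $x<L-\Lambda$ contributes at most
$Ce^{-(1/2-2\kappa)\Lambda}$ by Eq.~(\ref{cell}). Young's inequality gives
$\frac12(x-L)r_j\le\eta_j+Ne^{(x-L)/2}$, so the region $x>L+\Lambda$ contributes
at most $C/\Lambda$.

On the window $|x-L|\le\Lambda$, Eq.~(\ref{apr}) bounds $\tilde E$ in
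$L^2_tH^1_x$ and $\partial_t\tilde E$ in $L^2_tL^1_x$. It also bounds $f_j$ in
$L^2_tW^{1,1}_x$ and $\partial_tf_j=-\partial_x\partial_ta_j$ in
$L^2_tW^{-1,1}_x$. By the Aubin-Lions-Simon lemma,\cite{simon} as functions of
$(x-L,t)$, the fields $\tilde E$ are precompact in $L^2_tC_x$ and the $f_j$ in
$L^2_tL^1_x$. Moreover $\psi$ converges uniformly on the window, since $y\to0$
there. The products $\psi f_j\tilde E$ are therefore precompact in $L^1$. The
Riemann-Lebesgue lemma holds uniformly on precompact sets, so the window
contributes $o(1)$. Letting $\Lambda\to\infty$ removes the nonlinear terms.

The surviving term is bounded by $C|y|/(1+|y|)^2$. It is concentrated near
$x=L-\ln\omega$, where the density is of order $n_c$. This depth tends to
infinity, so there $y\to y_0e^t$ with $y_0=e^{L-x}/i\omega$. Solve
Eq.~(\ref{adj}) and change variables from $x$ to $y_0$. Dominated convergence
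gives the limit
\begin{equation}
V_D\int dt\,\varphi\,e^{-\gamma t/2}\int_0^{-i\infty}
\frac{i\beta\,e^{i\beta\Theta}\,dy_0}{(1+y_0)(1+y_0e^t)},\qquad
\Theta=\int_0^t\frac{dt'}{1+y_0e^{t'}}.\label{last}
\end{equation}
The inner integrand is an exact derivative, because
\[
\frac{\partial\Theta}{\partial y_0}=-\frac{e^t-1}{(1+y_0)(1+y_0e^t)}.
\]
As $\Theta$ runs from $t$ to $0$, the inner integral equals
$(e^{i\beta t}-1)/(e^t-1)$. This proves (iii), independently of the mapping used
for (i).

Equation (\ref{last}) also shows why the result is simple. Each depth oscillates
at its own complex frequency, which passes from LO to TO as carriers arrive. The
sum over depths cancels everything except the two end points. Raising $n_{exc}$
only moves this transition region, centered at depth
$\alpha^{-1}\ln(n_{exc}/n_c)$, further into the crystal. The region advances at
speed $\alpha D_a$ into phonons whose amplitude falls as $e^{-\alpha x}$, which
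accounts for the extra decay rate $\alpha^2D_a$.

{\em Emission vs reflectivity.} Consider a laterally uniform excitation spot and
raise the fluence at fixed carrier temperatures. A probe confined to a fixed
depth should lose the bare LO line. By (ii) the field there tends to $\bar E$,
and Eq.~(\ref{lat}) then rings only at $\Omega_{TO}$. The THz emission should
instead keep the line with a saturated amplitude. Its decay rate should vary with
the pump absorption coefficient as $\gamma/2+\alpha^2D_a$.

In the drift-diffusion limit, the signal defined in Ref.~\onlinecite{se} likewise
loses its LO peak as $n_{exc}\to\infty$, since it samples only $x<\alpha^{-1}$.
This does not conflict with the spectra computed there. Taking
$\epsilon_\infty\approx36$ for illustration gives
$n_c\approx7\times10^{17}$ cm$^{-3}$, so those densities reach only several times
$n_c$.

Our results have definite limits. Statement (i) includes inertia but omits the
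surface and the nonlinear terms. Statements (ii) and (iii) include both but omit
inertia. We have not proved a result covering all three at once. The density
threshold in (iii) is sufficient, and we do not claim it is necessary. Carrier
cooling, degeneracy, recombination, doping and finite pulse duration lie outside
the model, and we have made no fit to data.

In summary, a longitudinally inhomogeneous electron-hole gas emits at the bare LO
frequency however dense it is made. In the limits stated, its amplitude, phase
and line shape are given by Eq.~(\ref{main}). The dense plasma is fully screened,
and the radiation comes from the moving front at which screening sets in.

\end{document}
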